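\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\n{\mathbf n}
\def\co{\operatorname{co}}

\title{Existence and non-existence for forward--backward stochastic differential equations driven by a random measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider fully coupled forward--backward stochastic differential equations, on an arbitrary finite horizon, driven by a discrete random measure with compensator $\nu(dt,de)=dA_t\,\phi_t(de)$, where $A$ may jump. The coefficients are random, the drifts are Lipschitz, and the backward data are dominated by a square integrable variable. No monotonicity, smallness, non-degeneracy or Markov structure is assumed. We prove that all such equations are solvable if and only if $\phi_t$ has no atoms for almost every $t$ with respect to the continuous part of $A$. Thus solvability always holds for a piecewise deterministic Markov process whose spontaneous jumps have diffuse laws, whatever happens at the boundary, while it fails for the Poisson process. It also fails for Brownian motion. We give a Markovian system with bounded $C^\infty$ coefficients every solution of which, in any filtration, must jump at a fixed time. As a consequence, a mean field game with common noise and smooth data can have no strong equilibrium.
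\end{abstract}

\section{Introduction}

The theory of Backward Stochastic Differential Equations (BSDEs) with Lipschitz generator goes back to \cite{PP}. It now covers very general driving noises. For a random measure with an arbitrary predictable compensator $\nu(dt,de)=dA_t\,\phi_t(de)$, which is the case needed for Piecewise Deterministic Markov Processes (PDMPs), well-posedness was proved in \cite{Ban} under a bound on the jumps of $A$. An example in \cite{CFJ} shows that some such bound is needed. See \cite{CE,PPS,PR} for related and more general results.

In control problems and games the backward equation is usually coupled with a forward one, and for these systems (FBSDEs) the picture is far less complete. Solutions exist on small intervals \cite{Ant}. The known results on arbitrary intervals require some structure: monotonicity or weak coupling \cite{HP,PW,PT,Wu,FG}, a uniformly elliptic Markovian forward equation \cite{MPY,Del}, or scalar and order properties \cite{AH,MWZZ}. The classical example of non-existence \cite{Ant} is a linear system at resonance, for which there is no a priori bound. If instead the backward data are bounded, then solutions are bounded a priori, and in the deterministic case Schauder's theorem provides one. Does this remain true in the presence of noise? Compactness is lost, and the usual remedy is to enlarge the probability space and look for weak solutions \cite{AM,MZZ,CDL}. To our knowledge, it has not been decided whether this is necessary for regular coefficients.

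We answer the question for every discrete random measure and every L\'evy process. Let $A^c$ be the continuous part of $A$. Our main result (Theorem \ref{T:main}) states that all Lipschitz FBSDEs with dominated backward data are solvable if and only if
\begin{equation}\label{D}
\phi_t\ \text{ has no atoms},\qquad d\P\,dA^c_t\text{-a.e. on }\Omega\times[0,T].
\end{equation}
The condition says nothing about the jumps of $A$. These are the source of the difficulty in \cite{Ban,CFJ}, but here they are harmless: the obstruction lies in the quasi-left-continuous part of the noise. For a PDMP, \eqref{D} holds as soon as the spontaneous jumps have diffuse laws. For the Poisson process it fails.

Brownian motion is on the negative side as well. Theorem \ref{T:BM} gives a Markovian FBSDE with bounded $C^\infty$ coefficients that has no solution in the Brownian filtration, nor in any quasi-left-continuous enlargement of it. It becomes solvable once a single predictable jump is added to the noise. So noises which are not quasi-left-continuous cannot be avoided, even in the study of smooth Brownian equations.

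The same system yields a mean field game with common noise that has no strong equilibrium (Corollary \ref{C:MFG}). Weak equilibria exist under general assumptions \cite{CDL,CD}. The non-existence examples we know of, in \cite{CDL}, rest either on non-Lipschitz coefficients, for which the forward equation alone has no strong solution, or on a linear--quadratic resonance. Our game has smooth data and neither feature.

Two ideas are borrowed from discrete-time game theory. The first is that atomless moves of nature can replace public randomization \cite{HRR,HS}. We use it to prove a pathwise compactness theorem for martingales (Lemma \ref{L:compact}), which is a relative of Fatou's lemma in several dimensions \cite{Art} and includes the conditional Lyapunov argument of \cite{DE}. The second is due to Levy and McLennan \cite{LM}: force an unknown to lie on a circle, and hide the resulting topological obstruction along a direction too irregular to be followed by an absolutely continuous path. Our counterexamples implement this idea with smooth forward--backward dynamics.

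Section \ref{S:prel} describes the random measure and its martingales. In Section \ref{S:FBSDE} we define solutions, reduce the equation to a fixed point problem and prove the auxiliary results. Section \ref{S:main} contains the main theorem. Section \ref{S:BM} treats Brownian motion, mean field games and L\'evy processes.

\section{Preliminaries}\label{S:prel}

Fix $T\in(0,\infty)$ and a Lusin space $E$, which we identify with a Borel subset of $[0,1]$. On a complete probability space $(\Omega,\F,\P)$, let $\mu$ be a discrete random measure on $(0,T]\times E$. This means that $\mu$ is the sum of unit masses at finitely many points $\eta_n=(T_n,\xi_n)$, with $0=T_0<T_1<T_2<\cdots$. When there are fewer than $n$ points we set $\eta_n=\partial$, an extra point whose time coordinate is $T_n=\infty$. Put $N_t=\mu((0,t]\times E)$, and let $(\F_t)$ be the completed natural filtration of $\mu$. Martingales are taken c\`adl\`ag.

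The compensator of $\mu$ is $\nu(dt,de)=dA_t\,\phi_t(de)$, where $A$ is predictable, right-continuous, nondecreasing and finite, and $\phi$ is a predictable probability kernel. We set $A^c_t=A_t-\sum_{s\le t}\Delta A_s$.

Let $\G_n$ be the completion of $\sigma(\eta_1,\dots,\eta_n)$, and let $G_n(ds,de)$ be the conditional law of $\eta_{n+1}$ given $\G_n$. Put $\bar G_n(t)=G_n(\{s>t\})$. A $\G_{n+1}$-measurable variable $V$ is a.s. a Borel function of $(\eta_1,\dots,\eta_{n+1})$, and we write $V(z)$ for its value when $\eta_{n+1}$ is replaced by $z$. We use the following facts from \cite{J}.
\begin{itemize}
\item On $\{T_n<t\le T_{n+1}\}$ we have $\nu(dt,de)=G_n(dt,de)/\bar G_n(t-)$. In particular, on $\{T_{n+1}\le T\}$, $\phi_{T_{n+1}}$ is the conditional law of $\xi_{n+1}$ given $\G_n\vee\sigma(T_{n+1})$.
\item If $M$ is a bounded martingale and $V_n=\E[M_T|\G_n]$, then a.s.
\begin{equation}\label{mart}
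M_t=\frac1{\bar G_n(t)}\int_{\{s>t\}}V_{n+1}(z)\,G_n(dz),\qquad T_n\le t<T_{n+1},\ t\le T,
\end{equation}
where $s$ is the time coordinate of $z$. The denominator is a.s. positive for all these $t$.
\item Every martingale is of the form $M_0+\int\!\!\int Z\,d(\mu-\nu)$ with $Z$ predictable.
\end{itemize}

The expected number of points with $\Delta A_{T_n}=0$ and $\phi_{T_n}(\{\xi_n\})>0$ equals $\E\int\sum_e\phi_t(\{e\})\,dA^c_t$. Hence \eqref{D} is equivalent to the following statement: for every $n$, almost surely,
\begin{equation}\label{D2}
G_n(\{\eta_{n+1}\})>0\quad\text{or}\quad D_n:=\big\{T_{n+1}\le T,\ \phi_{T_{n+1}}(\{\xi_{n+1}\})=0\big\}\ \text{ occurs}.
\end{equation}
This statement involves only the atoms of conditional laws. It is therefore invariant under equivalent changes of probability.

\begin{lemma}\label{L:path}
Let $K=A+N$. If $M$ is an $\R^d$-valued martingale with $|M|\le1$, then a.s. $|M_t-M_r|\le2(K_t-K_r)$ for all $r\le t$.
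\end{lemma}
\begin{proof}
If $\mu$ has a point in $(r,t]$, then $K_t-K_r\ge1$ and there is nothing to prove. Otherwise $T_n\le r\le t<T_{n+1}$ for some $n$, and \eqref{mart} gives
\[
M_r-M_t=\frac1{\bar G_n(r)}\int_{\{r<s\le t\}}\big(V_{n+1}(z)-M_t\big)\,G_n(dz).
\]
The norm of the right-hand side is at most $2G_n(\{r<s\le t\})/\bar G_n(r)\le2(A_t-A_r)$.
\end{proof}

\section{The forward--backward stochastic differential equation}\label{S:FBSDE}

The equation is specified by \emph{data} $(C,x_0,b,\sigma,f,g)$ of the following kind, where $k,d\ge1$.
\begin{itemize}
\item $C$ is a finite, predictable, right-continuous nondecreasing process with $C_0=0$, for instance $C_t=t$ or $C=A$. The initial point $x_0$ belongs to $\R^k$.
\item $b(\omega,t,x,y)\in\R^k$ and $f(\omega,t,x,y)\in\R^d$ are predictable and uniformly Lipschitz in $(x,y)\in\R^k\times\R^d$, and $\int_{(0,T]}|b(t,0,0)|\,dC_t<\infty$ a.s.
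\item $\sigma(\omega,t,e,x,y,z)\in\R^k$ is predictable and continuous in $(x,y,z)\in\R^k\times\R^d\times\R^d$. The terminal function $g(\omega,x)\in\R^d$ is $\F_T$-measurable and continuous in $x$.
\item The backward data are dominated:
\begin{equation}\label{dom}
\sup_x|g(x)|+\int_{(0,T]}\sup_{x,y}|f(t,x,y)|\,dC_t\ \in\ L^2.
\end{equation}
\end{itemize}
The corresponding system, for $0\le t\le T$, is
\begin{equation}\label{FBSDE}
\begin{aligned}
X_t&=x_0+\int_{(0,t]}b(s,X_{s-},Y_{s-})\,dC_s+\int_{(0,t]}\int_E\sigma(s,e,X_{s-},Y_{s-},\Delta Y_s)\,\mu(ds,de),\\
Y_t&=g(X_T)+\int_{(t,T]}f(s,X_{s-},Y_{s-})\,dC_s-\int_{(t,T]}\int_EZ_s(e)\,(\mu-\nu)(ds,de).
\end{aligned}
\end{equation}

\begin{definition}
A solution to \eqref{FBSDE} is a triple $(X,Y,Z)$ satisfying \eqref{FBSDE}, where $X,Y$ are adapted and c\`adl\`ag, $Z$ is predictable, and $\int\!\!\int Z\,d(\mu-\nu)$ is a square integrable martingale.
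\end{definition}

\begin{remark}\label{R:cond}
(i) The backward equation amounts to $Y_t=\E\big[g(X_T)+\int_{(t,T]}f\,dC\,\big|\,\F_t\big]$. In this form it makes sense in any filtration.

(ii) At a point of $\mu$ where $A$ and $C$ are continuous, $\Delta Y_s=Z_s(e)$. So the last argument of $\sigma$ plays the role of $Z$ in the diffusion coefficient of a Brownian FBSDE.
\end{remark}

Let $\mathbb D$ be the space of c\`adl\`ag paths $[0,T]\to\R^d$, with the cylindrical $\sigma$-field $\mathcal D$.

\begin{definition}
A map $\Phi\colon\Omega\times\mathbb D\to\R^d$ is admissible if it is $\F_T\otimes\mathcal D$-measurable, continuous in the path for uniform convergence, and $|\Phi|\le\zeta$ for some integrable random variable $\zeta$. A fixed point of $\Phi$ is a martingale $M$ such that $M_T(\omega)=\Phi(\omega,M(\omega))$ a.s.
\end{definition}

\begin{lemma}\label{L:reduction}
For any data there is an admissible $\Phi$ each fixed point of which yields a solution to \eqref{FBSDE}.
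\end{lemma}
\begin{proof}
Fix $\omega$ and $w\in\mathbb D$. Consider the first equation in \eqref{FBSDE} together with
\[
Y_t=w_t-\int_{(0,t]}f(s,X_{s-},Y_{s-})\,dC_s.
\]
Between the points of $\mu$ this is a forward Lipschitz Stieltjes equation, uniquely solvable by Picard iteration. At a point of $\mu$, the left limits and $\Delta w$ determine first $\Delta Y$ and then $\Delta X$. So there is a unique solution $(X^w,Y^w)$, and it is measurable and non-anticipating in $(\omega,w)$. It is continuous in $w$ for uniform convergence, by Gronwall's lemma and the continuity of $\sigma$, because $\mu$ has finitely many points. Put
\[
\Phi(\omega,w)=g(X^w_T)+\int_{(0,T]}f(s,X^w_{s-},Y^w_{s-})\,dC_s.
\]
By \eqref{dom}, $\Phi$ is admissible with $\zeta\in L^2$. If $M$ is a fixed point, then $M$ is square integrable, $(X^M,Y^M)$ is adapted, and $Y^M_T=g(X^M_T)$. The representation of $M$ provides $Z$.
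\end{proof}

The next two lemmas will produce fixed points. The first gives approximate ones, through a finite approximation of a filtration of the kind used in adapted optimal transport \cite{BBP}. Let $\mathbb B$ be the closed unit ball of $\R^d$.

\begin{lemma}\label{L:approx}
Let $\mathcal H_0\subset\dots\subset\mathcal H_J\subset\F_T$ be $\sigma$-fields. Let $\Psi\colon\Omega\times\mathbb B^{J+1}\to\mathbb B$ be $\F_T$-measurable in $\omega$ and continuous in the other variables. For every $\varepsilon>0$ there is a $\mathbb B$-valued $\F_T$-measurable $\Xi$ such that
\[
\E\big|\Xi-\Psi\big(\E[\Xi|\mathcal H_0],\dots,\E[\Xi|\mathcal H_J]\big)\big|\le\varepsilon.
\]
\end{lemma}
\begin{proof}
The space $C(\mathbb B^{J+1};\mathbb B)$ is separable. So there is an $\F_T$-measurable random element $\Psi'$ of it, with finitely many values, such that $\E\sup|\Psi-\Psi'|\le\varepsilon/2$. Choose $\gamma>0$ such that $\Psi'$ changes by at most $\varepsilon/2$ when each argument moves by at most $2\gamma$.

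Let $\mathcal A_{J+1}=\sigma(\Psi')$. We define finite $\sigma$-fields $\mathcal A_j\subset\mathcal H_j$ for $j=J,\dots,0$. If $a_1,\dots,a_p$ are the atoms of $\mathcal A_{j+1}\vee\dots\vee\mathcal A_{J+1}$, choose $\mathcal A_j$ so that each $\P(a_i|\mathcal H_j)$ is uniformly within $\gamma/p$ of an $\mathcal A_j$-measurable variable. Put $\mathcal B_j=\mathcal A_0\vee\dots\vee\mathcal A_j$, so that $\mathcal B_j\subset\mathcal H_j$ for $j\le J$.

Let $\Xi$ be $\mathbb B$-valued and $\mathcal B_{J+1}$-measurable. For a given $j$ we can write $\Xi=\sum_i\Xi_i1_{a_i}$ with $\mathbb B$-valued $\mathcal B_j$-measurable $\Xi_i$. Then $\E[\Xi|\mathcal H_j]=\sum_i\Xi_i\P(a_i|\mathcal H_j)$ is within $\gamma$ of a $\mathcal B_j$-measurable variable. Hence it is within $2\gamma$ of $\E[\Xi|\mathcal B_j]$.

These variables $\Xi$ form a finite-dimensional compact convex set. By Brouwer's theorem, one of them satisfies $\Xi=\Psi'(\E[\Xi|\mathcal B_0],\dots,\E[\Xi|\mathcal B_J])$. It has the required property.
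\end{proof}

The second lemma is where \eqref{D} is used. A \emph{$\G$-measurable subsequence} is a strictly increasing sequence of $\G$-measurable random integers. Any sequence of $\G$-measurable variables in a compact metric space converges along some $\G$-measurable subsequence (compare \cite{KS}). To see this, cover the space at stage $j$ by finitely many balls of radius $1/j$, keep the terms lying in the first ball that contains infinitely many of the remaining ones, and take the diagonal.

\begin{lemma}\label{L:compact}
Assume \eqref{D}, and let $(M^m)_{m\ge1}$ be $\mathbb B$-valued martingales. There is a $\mathbb B$-valued martingale $M$ such that, for almost every $\omega$, some subsequence of the paths $M^m(\omega)$ converges uniformly to $M(\omega)$.
\end{lemma}
\begin{proof}
Put $V^m_n=\E[M^m_T|\G_n]$. We construct by induction $\G_n$-measurable variables $V_n$ and $\G_n$-measurable subsequences $(m^n_k)_k$, each extracted from the previous one, such that $V_n^{m^n_k}\to V_n$ a.s. For $n=0$ this is the Bolzano--Weierstrass theorem. Suppose it is done for $n$, and put $U_k=V_{n+1}^{m^n_k}$.

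\medskip\noindent\emph{Step 1: a weak limit.} Let $(B_j)$ be a countable algebra generating the Borel sets of $((0,T]\times E)\cup\{\partial\}$. After a further $\G_n$-measurable extraction, which we do not relabel, $\int_{B_j}U_k(z)\,G_n(dz)$ converges a.s. for every $j$. Then $\E[U_k1_F1_{\{\eta_{n+1}\in B_j\}}]$ converges for all $F\in\G_n$ and all $j$. So $U_k$ converges weakly in $L^2(\G_{n+1})$ to some $\bar U$, and the above limits are a.s. equal to $\int_{B_j}\bar U(z)\,G_n(dz)$. Consequently, almost surely,
\begin{equation}\label{weak}
U_k(\cdot)\to\bar U(\cdot)\quad\text{weakly in }L^2(G_n).
\end{equation}
In particular there is convergence at every atom of $G_n$. By \eqref{D2}, $U_k\to\bar U$ a.s. outside $D_n$.

Let $L(\omega)$ be the compact set of cluster points of $(U_k(\omega))_k$. Its convex hull is
\[
\co L=\big\{y:\ \langle y,q\rangle\le\limsup_k\langle U_k,q\rangle\ \text{ for all }q\in\mathbb Q^d\big\}.
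\]
Thus $\co L$ has a measurable graph, and $\bar U\in\co L$ a.s. by Fatou's lemma.

\medskip\noindent\emph{Step 2: purification.} Let $\mathcal K=\G_n\vee\sigma(T_{n+1})$. Consider the set of all $U\in L^2(\G_{n+1})$ such that
\[
U\in\co L\ \text{ a.s.},\qquad U=\bar U\ \text{ outside }D_n,\qquad\E[U|\mathcal K]=\E[\bar U|\mathcal K].
\]
It is nonempty, convex and weakly compact. Let $V_{n+1}$ be one of its extreme points. We claim that the event $F=\{V_{n+1}\notin L\}$ is negligible.

Suppose not. By Step 1, $F\subset D_n$ a.s. The extreme points of $\co L$ belong to $L$. So the measurable selection theorem gives a $\G_{n+1}$-measurable $H$, nonzero exactly on $F$, with $V_{n+1}\pm H\in\co L$.

Since $F\subset D_n$, the random measure $\P(F,\ \xi_{n+1}\in\cdot\,|\mathcal K)$ has no atoms, and it is nonzero with positive probability. Hence there are disjoint rational intervals $I_0,\dots,I_d$ such that the event $\Omega'\in\mathcal K$ on which it charges all of them has positive probability. Any $d+1$ vectors of $\R^d$ are linearly dependent, so we can choose a $\mathcal K$-measurable unit vector $(c_0,\dots,c_d)$ with
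\[
\sum_{j}c_j\,\E\big[H1_{\{\xi_{n+1}\in I_j\}}\big|\mathcal K\big]=0.
\]
Put $H'=1_{\Omega'}H\sum_jc_j1_{\{\xi_{n+1}\in I_j\}}$. Then $H'$ is not a.s. zero, it vanishes outside $D_n$, $\E[H'|\mathcal K]=0$, and $V_{n+1}\pm H'\in\co L$. This contradicts extremality and proves the claim.

Now \eqref{weak} and $\E[V_{n+1}|\mathcal K]=\E[\bar U|\mathcal K]$ give, almost surely,
\begin{equation}\label{tails}
\int_{\{s>t\}}U_k(z)\,G_n(dz)\ \longrightarrow\ \int_{\{s>t\}}V_{n+1}(z)\,G_n(dz)\qquad\text{for all }t\in[0,T].
\end{equation}
Taking $t=0$ shows that $\E[V_{n+1}|\G_n]=V_n$. Since $V_{n+1}\in L$, we can take successively the first index for which $|U_k-V_{n+1}|<1,\frac12,\frac13,\dots$. This defines $(m^{n+1}_k)_k$ and completes the induction.

\medskip\noindent\emph{Step 3: conclusion.} The sequence $(V_n)$ is a $\mathbb B$-valued $(\G_n)$-martingale. Let $V_\infty$ be its limit and $M_t=\E[V_\infty|\F_t]$. Fix $\omega$ outside a null set and let $p=N_T(\omega)$. The sequence $(m^{p+1}_k(\omega))_k$ is extracted from each of those used in \eqref{tails} for $n\le p$. By \eqref{mart}, $M^m_t(\omega)\to M_t(\omega)$ along it, for every $t\in[0,T]$.

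Given $\varepsilon>0$, choose $0=t_0<\dots<t_l=T$ with $K_{t_{i+1}-}(\omega)-K_{t_i}(\omega)\le\varepsilon$. By Lemma \ref{L:path},
\[
\sup_t|M^m_t-M_t|\le4\varepsilon+\max_i|M^m_{t_i}-M_{t_i}|,
\]
so the convergence is uniform.
\end{proof}

We turn to the system behind all our counterexamples. For the rest of this section, $(\F_t)$ is \emph{any} filtration satisfying the usual conditions.

Fix an odd function $\chi\in C^\infty(\R)$, with bounded derivatives, such that $0\le\chi'\le1$, $|\chi|\le2$ and $\chi(r)=r$ on $[-1,1]$. Fix also $\kappa\in C^\infty(\R)$ equal to $1$ on $[1,\infty)$ and to $-1$ on $(-\infty,-1]$. Put
\[
\n(\varrho)=(\cos\varrho,\sin\varrho),\qquad\Gamma(\varrho,\theta)=\n\Big(\varrho+\frac\pi2+\frac\pi2\kappa(\theta)\Big).
\]
Then
\begin{equation}\label{Gamma}
|\Gamma|=1,\qquad\Gamma(\varrho,\theta)=-\n(\varrho)\ \text{ if }\theta\ge1,\qquad\Gamma(\varrho,\theta)=\n(\varrho)\ \text{ if }\theta\le-1.
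\end{equation}

Let $\tau$ be a stopping time with values in $(0,T)\cup\{\infty\}$, and let $\varrho$ be a real $\F_\tau$-measurable variable. Let $\alpha,\beta$ be bounded nonnegative predictable processes with the following properties.
\begin{itemize}
\item $\alpha>0$ on $(0,\tau\wedge T)$, and $\alpha=0$ after $\tau$.
\item $\beta=0$ up to $\tau$, and $\beta$ is $\F_\tau$-measurable. On $\{\tau<\infty\}$, the process $B_t=\int_t^T\beta_s\,ds$ satisfies $B_\tau=1$ and $B_t<1$ for $t>\tau$.
\end{itemize}
The unknowns are $X,Y$ in $\R^2$ and $\Theta,P$ in $\R$, and the system is
\begin{equation}\label{sys}
\begin{aligned}
X_t&=\int_0^t\alpha_sY_s\,ds,&\qquad Y_t&=\E\big[1_{\{\tau<\infty\}}\Gamma(\varrho,\Theta_T)\,\big|\,\F_t\big],\\
\Theta_t&=\int_0^t\beta_sP_s\,ds,&P_t&=\E\big[1_{\{\tau<\infty\}}\chi\big(\Theta_T+\langle X_T,\n(\varrho)\rangle\big)\,\big|\,\F_t\big].
\end{aligned}
\end{equation}
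Necessarily $|Y|\le1$ and $|P|\le2$. So the drifts can be truncated smoothly, and made bounded, without changing the solutions.

\begin{lemma}\label{L:sys}
Let $(X,\Theta,Y,P)$ solve \eqref{sys}, and put $\upsilon=\langle X_T,\n(\varrho)\rangle$.

{\rm(i)} On $\{\tau<\infty\}$ we have $\Theta_T=P_\tau$. Moreover $P_\tau\ge1$ if $\upsilon>0$, and $P_\tau\le-1$ if $\upsilon<0$.

{\rm(ii)} Suppose that
\begin{equation}\label{miss}
\P\big(\tau<\infty,\ X_\tau\ne0,\ \langle X_\tau,\n(\varrho)\rangle=0\big)=0.
\end{equation}
Then $Y_t=Y_\tau1_{\{t\ge\tau\}}$ for all $t\in[0,T]$, and $|Y_\tau|=1$ on $\{\tau<\infty\}$.
\end{lemma}
\begin{proof}
(i) All expectations in this part are restricted to $\{\tau<\infty\}$, where $X_T=X_\tau$ and $\upsilon$ is $\F_\tau$-measurable. Integration by parts gives $\Theta_T=P_\tau+\int_{(\tau,T]}B_s\,dP_s$. The variable $P_\tau$ is the projection of $P_T$ on $L^2(\F_\tau)$, and $\chi$ is $1$-Lipschitz. Therefore
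\begin{align*}
\E\int_{(\tau,T]}d[P]_s=\E|P_T-P_\tau|^2&\le\E|\chi(\Theta_T+\upsilon)-\chi(P_\tau+\upsilon)|^2\\
&\le\E|\Theta_T-P_\tau|^2=\E\int_{(\tau,T]}B_s^2\,d[P]_s.
\end{align*}
Since $B<1$ on $(\tau,T]$, the martingale $P$ is constant on $[\tau,T]$. Thus $\Theta_T=P_\tau=\chi(P_\tau+\upsilon)$.

Let $\upsilon>0$. We have $\chi(r)\ge r$ for $r\le1$, so $P_\tau+\upsilon\le1$ would give $P_\tau\ge P_\tau+\upsilon$. Hence $P_\tau+\upsilon>1$ and $P_\tau\ge\chi(1)=1$. The case $\upsilon<0$ is symmetric.

(ii) By (i), on $\{\tau<\infty\}$ the variable $Y_T=\Gamma(\varrho,P_\tau)$ is $\F_\tau$-measurable. So $Y$ is constant on $[\tau,T]$ and has norm $1$ there.

Next, $\langle X_T,Y_T\rangle\le0$ a.s. Indeed, on $\{\tau=\infty\}$ we have $Y_T=0$. On $\{\tau<\infty,\upsilon\ne0\}$ the scalar product equals $-|\upsilon|$, by (i) and \eqref{Gamma}. On $\{\tau<\infty,\upsilon=0\}$ we have $X_T=0$, by \eqref{miss}. Since $Y$ is a martingale,
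\[
\E\int_0^T\alpha_s|Y_s|^2\,ds=\E\langle X_T,Y_T\rangle\le0.
\]
By right-continuity, $Y=0$ on $[0,\tau\wedge T)$.
\end{proof}

To verify \eqref{miss} we need a direction that no Lipschitz path can follow. For a sequence $\epsilon=(\epsilon_k)_{k\ge1}$ of zeros and ones put $\varrho(\epsilon)=\sum_k3^{-k}\epsilon_k$. If $\epsilon$ and $\epsilon'$ first differ at the index $k$, then $\frac123^{-k}\le|\varrho(\epsilon)-\varrho(\epsilon')|\le\frac12$. For $x\in\R^2$ we always have $|x|\,|\sin(\varrho-\varrho')|\le|\langle x,\n(\varrho)\rangle|+|\langle x,\n(\varrho')\rangle|$. So for such $\epsilon,\epsilon'$,
\begin{equation}\label{angle}
|x|\le4\cdot3^k\big(|\langle x,\n(\varrho(\epsilon))\rangle|+|\langle x,\n(\varrho(\epsilon'))\rangle|\big).
\end{equation}
For $u\ge0$ let $\epsilon_k(u)$ be the parity of $\lfloor4^ku\rfloor$, and set $h(u)=\varrho(\epsilon(u))$.

\begin{lemma}\label{L:erratic}
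If $x\colon[0,a]\to\R^2$ is $1$-Lipschitz, then $S=\{u:\ x(u)\ne0,\ \langle x(u),\n(h(u))\rangle=0\}$ is Lebesgue negligible.
\end{lemma}
\begin{proof}
Otherwise $S$ contains a density point $u_0$. Let $I_k$ be the interval of the form $[j4^{1-k},(j+1)4^{1-k})$ containing $u_0$. On $I_k$ the digits $\epsilon_1,\dots,\epsilon_{k-1}$ are constant, and $\epsilon_k$ takes each value on half of the interval. For large $k$ the set $S$ fills more than half of $I_k$. So $S\cap I_k$ contains points $u,u'$ with $\epsilon_k(u)\ne\epsilon_k(u')$. Since
\[
|\langle x(u),\n(h(u'))\rangle|\le|x(u)-x(u')|\le4^{1-k},
\]
inequality \eqref{angle} gives $|x(u)|\le16(3/4)^k$. Letting $k\to\infty$ we get $x(u_0)=0$, a contradiction.
\end{proof}

\section{Main result}\label{S:main}

We return to the natural filtration of a discrete random measure $\mu$.

\begin{theorem}\label{T:main}
The following statements are equivalent.
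\begin{enumerate}
\item[\rm(a)] Condition \eqref{D} holds.
\item[\rm(b)] In every dimension, every admissible map has a fixed point.
\item[\rm(c)] Equation \eqref{FBSDE} has a solution for all data.
\item[\rm(d)] Equation \eqref{FBSDE} has a solution whenever $k=d=3$, $C_t=t$, $\sigma=0$, $f=0$, and $b,g$ are $C^\infty$ in the space variables and uniformly bounded together with each of their derivatives.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) There is no restriction on $T$, on the Lipschitz constants, or on the jumps of $A$ and $C$. Uniqueness cannot be expected, since it already fails for deterministic two-point boundary problems.

(ii) Some bound such as \eqref{dom} is needed, in view of the linear examples of \cite{Ant,CFJ}. When $C_t=t$, it can be replaced by the assumption that $g$ is bounded and $|f(t,x,y)|\le c(1+|y|)$. Indeed, truncate $f$ in $y$. Gronwall's lemma then bounds $Y$ independently of the truncation level.
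\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:reduction} shows that (b) implies (c), and (c) obviously implies (d).

\medskip\noindent\emph{(a) implies (b).} Suppose first that $|\Phi|\le1$. For $m\ge1$ and $0\le j\le m^2$ let
\[
\rho_j=\inf\{t:K_t\ge j/m\}\wedge T,
\]
with $K$ as in Lemma \ref{L:path}. For $y=(y_0,\dots,y_{m^2})$, let $w^y$ be the random step path equal to $y_j$ on $[\rho_j,\rho_{j+1})$ and to $y_{m^2}$ on $[\rho_{m^2},T]$. Apply Lemma \ref{L:approx} with $\mathcal H_j=\F_{\rho_j}$ and $\Psi(\omega,y)=\Phi(\omega,w^y(\omega))$. We obtain a $\mathbb B$-valued martingale $M^m$ such that
\[
\E\big|M^m_T-\Phi(\tilde M^m)\big|\le2^{-m},
\]
where $\tilde M^m$ is the step path built from the values $M^m_{\rho_j}$. Hence $M^m_T-\Phi(\tilde M^m)\to0$ a.s.

By Lemma \ref{L:path}, $\sup_t|M^m_t-\tilde M^m_t|\le2/m$ as soon as $m>K_T$. Let $M$ be the martingale given by Lemma \ref{L:compact}. For almost every $\omega$, along a subsequence depending on $\omega$, both $M^m(\omega)$ and $\tilde M^m(\omega)$ converge uniformly to $M(\omega)$. By continuity, $M_T(\omega)=\Phi(\omega,M(\omega))$.

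In general $|\Phi|\le\zeta$, and we may take $\zeta\ge1$ and $\F_T$-measurable. Put $d\mathbb Q=\zeta\,d\P/\E\zeta$ and $\zeta_t=\E[\zeta|\F_t]$. Condition \eqref{D2} holds under $\mathbb Q$. So the map $\Phi'(w)=\zeta^{-1}\Phi((\zeta_tw_t)_t)$, which is bounded by $1$, has a fixed point $M'$ under $\mathbb Q$. Then $M_t=\zeta_tM'_t$ is a $\P$-martingale and a fixed point of $\Phi$.

\medskip\noindent\emph{(d) implies (a).} Suppose that \eqref{D} fails. For $\delta>0$ and a rational interval $I$, consider the predictable set
\[
\Sigma=\big\{(\omega,t,e):\ t\le T-\delta,\ \ \Delta A_t=0,\ \ e\in I,\ \ 2\phi_t(\{e\})>\phi_t(I)\big\}.
\]
For each $(\omega,t)$ it contains at most one mark $e$. Every atom $e$ of $\phi_t$ satisfies the last two conditions for some $I$. Hence we can fix $\delta$ and $I$ so that $\E\,\nu(\Sigma)>0$.

Let $\tau$ be the time of the first point of $\mu$ in $\Sigma$. Then $\P(\tau<\infty)>0$. The compensator of $1_{\{t\ge\tau\}}$ is the continuous process
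\[
\Lambda_t=\int_{(0,t\wedge\tau]}\int_E1_\Sigma\,d\nu.
\]
Put $u_t=t+\Lambda_t$ and $\varrho_t=h(u_t)$; both are predictable. Let $X$ be any $\R^2$-valued path with $|X_t-X_s|\le|u_t-u_s|$. It is a $1$-Lipschitz function of $u$, and $d\Lambda\le du$. So Lemma \ref{L:erratic} gives
\begin{equation}\label{null}
\int_0^T1_{\{X_t\ne0,\ \langle X_t,\n(\varrho_t)\rangle=0\}}\,d\Lambda_t=0.
\end{equation}

Consider system \eqref{sys} with this $\tau$, with $\varrho=\varrho_\tau$ on $\{\tau<\infty\}$, and with $\alpha=1_{[0,\tau]}$ and $\beta=\delta^{-1}1_{(\tau,\tau+\delta]}$. After truncation of the drifts it belongs to the class in (d). Suppose it has a solution. Then $X$ is adapted and $1$-Lipschitz. The probability in \eqref{miss} is the expectation of the integral in \eqref{null}, so it is zero. By Lemma \ref{L:sys}, $Y_t=Y_\tau1_{\{t\ge\tau\}}$, with $|Y_\tau|=1$ on $\{\tau<\infty\}$.

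Write $Y=\int\!\!\int Z\,d(\mu-\nu)$. Since $\Delta A_\tau=0$, the jump $Y_\tau$ is the value of $Z$ at the point of $\mu$ at time $\tau$. Therefore
\[
Y_t=\int_{(0,t\wedge\tau]}\int_EZ_s(e)1_\Sigma(s,e)\,\mu(ds,de).
\]
This process has integrable variation and is a martingale, so its compensator vanishes. That is, a.s.,
\[
\int_EZ_s(e)1_\Sigma(s,e)\,\phi_s(de)=0\qquad\text{for }dA\text{-a.e. }s\le\tau.
\]
The sections of $\Sigma$ have at most one point, so $Z1_\Sigma=0$ $\nu$-a.e. on $[0,\tau]$. Thus
\[
\P(\tau<\infty)=\E\int_{(0,T\wedge\tau]}\int_E|Z|1_\Sigma\,d\mu=\E\int_{(0,T\wedge\tau]}\int_E|Z|1_\Sigma\,d\nu=0,
\]
a contradiction.
\end{proof}

\begin{remark}
(i) Let $\mu$ be the jump measure of a non-explosive PDMP, the marks being the post-jump positions. The jumps from the boundary correspond to $\Delta A=1$ and play no role in \eqref{D}. So (a)--(d) hold whenever the transition kernel is atomless at the interior points where the jump rate is positive. They also hold whenever $A$ is purely discontinuous, which includes discrete time with an arbitrary law of the marks.

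(ii) They fail for the Poisson process, and for any finite Markov chain which can jump. For the Poisson process, the data of the counterexample depend on $\omega$ only through the first jump time. Lemma \ref{L:approx} does not use \eqref{D}, so the unsolvable equations still have bounded approximate solutions of arbitrary accuracy.
\end{remark}

\begin{remark}
Unlike the generator in \cite{Ban}, our drifts do not depend on $Z$. Such a dependence cannot be allowed in $b$ unless $A^c=0$, even under \eqref{D}.

Indeed, suppose that $\E A^c_{T-\delta}>0$ for some $\delta>0$. Repeat the last construction with $\Sigma=\{t\le T-\delta,\ \Delta A_t=0\}\times E$. Keep the equations for $\Theta$ and $P$, let $Z$ be the integrand of $P$, and replace the equations for $X,Y$ by
\[
X_t=\int_0^t\Gamma(\varrho_s,\theta_s)\,d\Lambda_s,\qquad\theta_s=P_{s-}+\int_EZ_s(e)\,\phi_s(de).
\]
The proof of Lemma \ref{L:sys}(i) applies unchanged. By compensation, $\pm\theta_s\ge1$ holds $d\P\,d\Lambda$-a.e. on $\{\pm\langle X_s,\n(\varrho_s)\rangle>0\}$. With \eqref{Gamma} and \eqref{null} this gives $d|X|^2\le0$, so $X=0$. This is impossible, because $|\Gamma|=1$ and $\E\Lambda_T>0$.
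\end{remark}

\section{Beyond discrete random measures}\label{S:BM}

Let $T=2$. Let $\alpha(t)$ be the multiple of $\exp(-1/(t(1-t)))1_{(0,1)}(t)$ with integral $1$, and put $\beta(t)=\alpha(t-1)$. Given a real Brownian motion $W$, consider the Markovian system
\begin{equation}\label{BM}
\begin{gathered}
dX_t=\alpha(t)Y_t\,dt,\qquad d\Theta_t=\beta(t)P_t\,dt,\qquad dS_t=\alpha(t)\,dW_t,\qquad(X_0,\Theta_0,S_0)=0,\\
(Y_t,P_t)=\E\big[g(X_2,\Theta_2,S_2)\,\big|\,\F_t\big],\qquad g(x,\theta,s)=\big(\Gamma(s,\theta),\ \chi(\theta+\langle\hat x,\n(s)\rangle)\big),
\end{gathered}
\end{equation}
where $\hat x=(\chi(x_1),\chi(x_2))$. The function $g$ is bounded, together with all its derivatives. The same is true of the drifts after the truncation described below \eqref{sys}.

\begin{theorem}\label{T:BM}
Let $(\F_t)$ be any filtration, satisfying the usual conditions, for which $W$ is a Brownian motion. Every solution to \eqref{BM} satisfies $Y=0$ on $[0,1)$ and $|Y_1|=1$. Consequently there is no solution if $\F_1=\F_{1-}$. In particular there is none in the Brownian filtration, and none in any quasi-left-continuous filtration.

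A solution exists in the filtration generated by $W$ and by an independent fair coin revealed at time $1$.
\end{theorem}
\begin{proof}
Since $|Y|\le1$ we have $|X|\le1$, so $\hat X_2=X_2$. Thus \eqref{BM} is \eqref{sys} with $\tau=1$ and $\varrho=S_1=S_2$. We verify \eqref{miss}.

For $t<1$ put $a_t=\int_t^1\alpha$ and $s_t^2=\int_t^1\alpha^2$, so that $a_t\le s_t\sqrt{1-t}$. Fix $r>0$ and take $t$ so close to $1$ that $a_t\le r$ and $s_t\le1$. On the event $F=\{|X_1|\ge2r,\ \langle X_1,\n(S_1)\rangle=0\}$ we have
\[
|X_t|\ge r\qquad\text{and}\qquad|\langle X_t,\n(S_1)\rangle|\le a_t.
\]
So on $F$ the variable $S_1$ lies in an $\F_t$-measurable $\pi$-periodic set, of measure at most $\pi a_t/r$ per period. Given $\F_t$, the variable $S_1$ is Gaussian with variance $s_t^2$, and its density modulo $\pi$ is bounded by $c/s_t$ for a universal constant $c$. Hence $\P(F)\le c\pi\sqrt{1-t}/r$. Letting $t\uparrow1$ gives $\P(F)=0$, which proves \eqref{miss}.

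The first assertion now follows from Lemma \ref{L:sys}. If $\F_1=\F_{1-}$, then $Y_1=\E[Y_1|\F_{1-}]=Y_{1-}=0$, a contradiction.

Finally, let $\epsilon=\pm1$ be the coin. Then $X=0$, $P_t=\epsilon1_{\{t\ge1\}}$, $\Theta_t=\epsilon\int_0^t\beta$ and $Y_t=-\epsilon\,\n(S_1)1_{\{t\ge1\}}$ solve \eqref{BM}.
\end{proof}

\begin{remark}
(i) Theorem \ref{T:BM} also excludes weak solutions with continuous paths. It shows that ellipticity cannot be dropped from the existence theorems of \cite{MPY,Del}, even for bounded smooth coefficients.

(ii) No fixed separable enlargement of the Brownian filtration restores general solvability. If $L^2(\F_T)$ is separable, then $\F_t=\F_{t-}$ for all but countably many $t$. It suffices to rescale $\alpha$ and $\beta$ so that their supports meet at such a time.
\end{remark}

We now describe the game. Let $W'$ be a four-dimensional Brownian motion independent of $W$. It is the idiosyncratic noise, and $W$ is the common noise. Put $D(t)=\operatorname{diag}(\sqrt\alpha,\sqrt\alpha,\sqrt\beta,0)$, which is a $C^\infty$ function, and let $e_4$ be the fourth basis vector of $\R^4$. The representative player chooses a square integrable control $a$, progressively measurable for the filtration of $(W,W')$. Her state is
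\[
Q_t=\int_0^tD(s)a_s\,ds+W'_t+e_4\int_0^t\alpha(s)\,dW_s.
\]
Given a random probability measure $m$ on $\R^4$ with mean $\bar m$, she minimizes
\[
\E\Big[\frac12\int_0^2|a_t|^2\,dt-\big\langle Q_2,(g(\bar m),0)\big\rangle\Big].
\]
As in \cite{CDL}, a \emph{strong equilibrium} is a $\sigma(W)$-measurable $m$ which is the conditional law, given $W$, of the terminal state under an optimal control.

\begin{corollary}\label{C:MFG}
This mean field game has no strong equilibrium.
\end{corollary}
\begin{proof}
Let $m$ be a strong equilibrium, and let $U_t=\E[(g(\bar m),0)|\F^W_t]$, where $(\F^W_t)$ is the filtration of $W$. By independence, $U$ is also a martingale for the filtration of $(W,W')$. Up to a constant, the cost is therefore
\[
\E\int_0^2\Big(\frac12|a_t|^2-\langle a_t,D(t)U_t\rangle\Big)dt,
\]
and the unique optimal control is $a=DU$. Write $U=(Y,P,0)$ and define
\[
(X_t,\Theta_t,S_t)=\int_0^tD(s)^2U_s\,ds+e_4\int_0^t\alpha(s)\,dW_s.
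\]
The equilibrium condition gives $\bar m=\E[Q_2|W]=(X_2,\Theta_2,S_2)$. So we have solved \eqref{BM} in the Brownian filtration, contrary to Theorem \ref{T:BM}.
\end{proof}

In this game the cost is strictly convex in the control and linear in the player's state, the interaction is smooth with bounded $g$, and the idiosyncratic noise is non-degenerate. The same computation shows that an equilibrium exists once the coin of Theorem \ref{T:BM} is added to the common noise.

We end with the classification of L\'evy noises. Here the equations have $C_t=t$ and $\sigma=0$, and are understood as in Remark \ref{R:cond}(i).

\begin{corollary}
Let $(\F_t)$ be the completed natural filtration of a L\'evy process. All equations \eqref{FBSDE} with $C_t=t$ and $\sigma=0$ are solvable if and only if the process has no Gaussian part and its L\'evy measure is finite and atomless.
\end{corollary}
\begin{proof}
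If there is no Gaussian part and the L\'evy measure is finite, the filtration is that of a discrete random measure, and Theorem \ref{T:main} applies.

Otherwise the increments of the process have atomless laws \cite[Theorem 27.4]{Sato}. Let $\tau=T/2$ and $t_k=(1-4^{-k})\tau$. For each $k\ge1$ choose a fair $\{0,1\}$-valued variable $\epsilon_k$ which is a function of the increment over $(t_k,t_{k+1}]$. Consider \eqref{sys} with $\varrho=\varrho(\epsilon)$, $\alpha=1_{[0,\tau]}$ and $\beta=\tau^{-1}1_{(\tau,T]}$, and suppose it has a solution.

Fix $r>0$ and let $F=\{|X_\tau|\ge2r,\ \langle X_\tau,\n(\varrho)\rangle=0\}$. For large $k$, on $F$ we have
\[
|X_{t_k}|\ge r\qquad\text{and}\qquad|\langle X_{t_k},\n(\varrho)\rangle|\le\tau4^{-k}.
\]
The variables $X_{t_k}$ and $\epsilon_1,\dots,\epsilon_{k-1}$ are $\F_{t_k}$-measurable. If $8\tau(3/4)^k<r$, then by \eqref{angle} the two inequalities are compatible with at most one value of $\epsilon_k$. Hence $\P(F|\F_{t_k})\le\frac12$ for large $k$. Since $\F_\tau=\F_{\tau-}$, martingale convergence gives $1_F\le\frac12$ a.s., so $\P(F)=0$.

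Thus \eqref{miss} holds, and by Lemma \ref{L:sys} the martingale $Y$ jumps at the fixed time $\tau$. This contradicts $\F_\tau=\F_{\tau-}$.
\end{proof}

\end{document}
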